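\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Three Euclidean Ramsey results for block colourings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to avoid unit distance is to use closed blocks of diameter less than $1$, placed more than $1$ apart. If the red set has this form, then the blue set is shown to contain a congruent copy of every seven-point configuration, which is best possible, and ten collinear points with unit gaps. It is also shown that exactly six such sets are needed to cover the plane when each avoids a distance of its own. The proofs are topological and use no computer search.
\end{abstract}

\section{Introduction}

Which configurations must appear in the complement of a planar set that avoids a given distance? For configurations $F_1,F_2$, write $\E^2\to(F_1,F_2)$ if every red-blue colouring of the plane has a red congruent copy of $F_1$ or a blue congruent copy of $F_2$. Let $\ell_m$ be an $m$-term arithmetic progression with step of length $1$.

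Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus \cite{egmrss} proved that $\E^2\to(\ell_2,K)$ for every three-point set $K$, and Juh\'asz \cite{juhasz} extended this to four points. The case of five points follows from an observation of Szlam \cite{szlam} and the recent theorem that the plane is not five-colourable \cite{openai}. Csizmadia and T\'oth \cite{ct} found a counterexample with eight points.

For lines, Tsaturian \cite{ts} proved $\E^2\to(\ell_2,\ell_5)$, and Hoff, Hu and Liu \cite{hhl} reached $\ell_7$. In the other direction, Currier, Mody, Xie and Zhang \cite{cmxz} refined a colouring of Conlon and Fox \cite{cf} to avoid a blue $\ell_{6330}$. A colouring that avoids a blue $\ell_{42}$ is announced in \cite{hhl}.

A related question of Erd\H os asks for the least number of colours with which the plane can be coloured so that every colour misses some distance. The classical bounds on this \emph{polychromatic number} are $4$ and $6$; see Raiskii \cite{raiskii}, where the upper bound is due to Stechkin, and Woodall \cite{woodall}.

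Call a closed set $R\subset\E^2$ a \emph{$d$-block set} if it is partitioned into \emph{blocks} so that two points of one block are less than $d$ apart and two points of different blocks are more than $d$ apart. This is the block structure of Keleti, Matolcsi, de Oliveira Filho and Ruzsa \cite{kmor}, for closed sets. The blocks are compact, and a bounded set meets finitely many of them. They need not be connected, congruent or periodically arranged.

The red sets in \cite{cf,cmxz} are contained in $1$-block sets, and the example in \cite{ct} can be made into one by shrinking its discs. Moreover, \emph{every} closed set that avoids distance $d$ and is a union of closed discs of diameter $d/3$ is a $d$-block set. Indeed, any two centres are less than $2d/3$ or more than $4d/3$ apart, so the first of these relations is transitive.

\begin{theorem}\label{t:seven}
Let the red points of $\E^2$ be contained in a $1$-block set. Then every configuration of seven points has a blue congruent copy. The number seven cannot be replaced by eight.
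\end{theorem}

\begin{theorem}\label{t:ten}
Let the red points of $\E^2$ be contained in a $1$-block set. Then there is a blue $\ell_{10}$.
\end{theorem}

\begin{theorem}\label{t:six}
If $\E^2=R_1\cup\dots\cup R_k$, where each $R_i$ is a $d_i$-block set for some $d_i>0$, then $k\ge6$. Such a cover exists with $k=6$.
\end{theorem}

Thus the problem of Juh\'asz and the polychromatic problem are solved exactly for block sets. The three problems are not settled here for arbitrary colourings. The proofs use both the partition into blocks and the strict inequalities between closed blocks.

The closest earlier result is Thomassen's theorem \cite{thomassen} that a map with separated tiles needs seven colours to avoid one distance. His observation that a tile meets at most one tile of each other colour is used repeatedly below. Three-coloured unit circles, which appear in Lemma~\ref{l:four}, are also central in Voronov's work \cite{voronov}. Lemma~\ref{l:parity} is the usual degree argument behind Sperner's lemma. The main new step is to apply it in the three-dimensional space of all positions of a configuration.

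\section{Proof of Theorem \ref{t:seven}}

Some notation for covers is used in all three proofs. Consider a locally finite indexed family of compact sets, called \emph{members}, that covers a triangulable space. A \emph{$k$-chain} is a possibly infinite collection of $(k+1)$-element sets of members, in which each member occurs finitely often. Chains are added modulo $2$. The boundary $\partial c$ of a $k$-chain $c$ consists of the $k$-element sets that lie in an odd number of terms of $c$. One has $\partial\partial c=0$, and $c$ is a \emph{cycle} if $\partial c=0$.

Every point $x$ has an open neighbourhood $U_x$, of diameter less than $1/10$, that meets only members containing $x$. Subdivide a triangulation until each simplex lies in some $U_x$, and label each vertex by a member containing it. The labels of a simplex in $U_x$ then all contain $x$. The $k$-simplices of a subcomplex give a $k$-chain: add their sets of labels, omitting simplices with a repeated label. This operation commutes with taking boundaries.

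Suppose that a point $p(W)\in\E^2$ is assigned to each member $W$. Fix a point $q$ that differs from all these points and lies on no line through two distinct ones. For a $2$-chain $z$, let $\langle z\rangle$ be the parity of the number of its terms $\{W_1,W_2,W_3\}$ for which the triangle $p(W_1)p(W_2)p(W_3)$ contains $q$. This number is finite whenever it is used below.

\begin{lemma}\label{l:parity}
Let $z$ be the $2$-chain of a triangulation of the plane, labelled as above. If every vertex with label $W$ is within a fixed distance of $p(W)$, then $\langle z\rangle=1$.
\end{lemma}

\begin{proof}
Send each vertex with label $W$ to $p(W)$, and extend affinely over the triangles. This map is at bounded distance from the identity, so it is proper and has degree one. The point $q$ is not in the image of any edge, so it is covered by the images of an odd number of triangles. Each of these triangles has three distinct labels.
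\end{proof}

Identify $\E^2$ with $\mathbb C$, and put $M=\mathbb C\times(\mathbb R/2\pi\mathbb Z)$. A point $g=(w,\theta)$ of $M$ is regarded as the motion $g(a)=w+e^{\mathrm i\theta}a$, and $\theta$ is called its \emph{angle}. Let $M_\theta$ be the plane of all points with angle $\theta$. Let $M^+$ and $M^-$ be the parts of $M$ with angles in $[0,\pi]$ and $[\pi,2\pi]$, respectively.

\begin{lemma}\label{l:cyl}
Let $M$ be covered by a locally finite family of compact members. Suppose that $|w-p(W)|$ is bounded by a constant, over all members $W$ and all $(w,\theta)\in W$. Then there are $2$-chains $z_0,z_\pi$ and $3$-chains $c^+,c^-$ such that
\[
\partial c^+=\partial c^-=z_0+z_\pi,\qquad \langle z_0\rangle=1.
\]
The members in each term of $z_0,z_\pi,c^+,c^-$ have a common point in $M_0,M_\pi,M^+,M^-$, respectively.
\end{lemma}

\begin{proof}
Choose each $U_x$ to be disjoint from those of the closed sets $M_0,M_\pi,M^+,M^-$ that do not contain $x$. Start with a triangulation in which these four sets are subcomplexes, subdivide and label it, and take their chains. Lemma~\ref{l:parity}, applied to $M_0$, gives $\langle z_0\rangle=1$.
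\end{proof}

\begin{lemma}\label{l:four}
If seven $1$-block sets cover the plane, then no point belongs to four of them.
\end{lemma}

\begin{proof}
Give the blocks of the $i$th set colour $i$. Every block has diameter less than $1$, so it meets at most one block of each other colour.

Suppose that a point $o$ lies in blocks $T_1,T_2,T_3,T_4$ of colours $1,2,3,4$. Let $D$ be the closed unit disc with centre $o$, and let $S$ be its boundary. No other block of these four colours meets $D$, and no $T_i$ meets $S$.

Let $G$ be the intersection graph of the blocks of colours $5,6,7$. Its degrees are at most $2$. Any three consecutive vertices of a path or cycle in $G$ have different colours, so the length of every cycle is divisible by $3$. Finitely many blocks meet $S$, and they cover it. Since $S$ is connected, they lie in one component $Z$ of $G$. Each of them meets $S$ within an arc shorter than $60^\circ$, so $Z$ has at least seven vertices.

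Triangulate $D$ and label it by blocks, choosing $U_x$ disjoint from $S$ whenever $x\notin S$. Let $z$ be the resulting $2$-chain. The labels along $S$ form a closed walk in $Z$, and $\partial z$ consists of the edges that this walk uses an odd number of times.

To see that $\partial z\ne0$, choose a point of $T\cap S$ for each block $T$ of the walk. Two consecutive labels have a common point $x\in S$ close to the corresponding edge of the triangulation, and their chosen points are within $60^\circ$ of $x$. Joining consecutive chosen points by shortest arcs therefore gives a loop that winds once around $S$. If every edge of $Z$ were used an even number of times, this loop would pass through a generic point of $S$ an even number of times, which is impossible.

Thus $\partial z$ is a non-zero $1$-cycle in a connected graph of maximum degree $2$. It follows that $Z$ is a finite cycle and that $\partial z$ contains all its edges. The length of $Z$ is at least seven and divisible by three, so it is at least nine.

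Every edge of $Z$ lies in a term of $z$. Since $Z$ is a component of $G$ and has no triangle, the third block of that term is one of $T_1,\dots,T_4$. Each $T_i$ meets at most three blocks of $Z$, one of each colour, and these span at most two edges of $Z$. Hence $Z$ has at most eight edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seven}]
Suppose that a $1$-block set $R$ meets every congruent copy of $\{a_1,\dots,a_7\}$. The compact sets
\[
W(i,T)=\{g\in M: g(a_i)\in T\},
\]
where $1\le i\le7$ and $T$ is a block of $R$, form a locally finite cover of $M$. Let $p(W(i,T))$ be a point of $T$ that depends only on $T$, and apply Lemma~\ref{l:cyl}.

For each $\theta$, the seven sets $R-e^{\mathrm i\theta}a_i$ cover the plane. Members with the same $i$ are disjoint, so by Lemma~\ref{l:four} no four members have a common point. Therefore $c^+=0$ and $z_0=z_\pi$.

Let $W(i,T)$ and $W(j,T')$ belong to one term of $z_0$. They have common points $(w,0)$ and $(w',\pi)$. Then $w+a_i,\,w'-a_i\in T$ and $w+a_j,\,w'-a_j\in T'$, so
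\[
|w-w'+2a_i|<1,\qquad |w-w'+2a_j|<1.
\]
It follows that $|a_i-a_j|<1$. The points $w+a_i\in T$ and $w+a_j\in T'$ are thus less than $1$ apart, and $T=T'$. Consequently $p$ sends the three members of each term of $z_0$ to a single point. This gives $\langle z_0\rangle=0$, a contradiction.

For eight points, the example of Csizmadia and T\'oth \cite{ct} is used with slightly smaller radii. Colour red the closed discs of radius $0.495$ about the points of a triangular lattice with minimum distance $2$. They form a $1$-block set. Consider a regular heptagon of circumradius $0.89$ together with its centre $o$, and let $s$ be the distance from $o$ to the nearest lattice point.

If $s\le0.495$, then $o$ is red. In every case, some vertex has squared distance at most
\[
s^2-1.78\,s\cos(\pi/7)+0.89^2
\]
from that lattice point. This convex function is less than $0.495^2$ at $s=0.495$ and at $s=1.1$, so there is a red vertex for all $s$ between these values.

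If $s>1.1$, then $o$ is within $0.12$ of the centre $h$ of a lattice triangle. Translate the heptagon so that its centre is $h$. Seen from $h$, some vertex of the heptagon and some vertex of the triangle make an angle of at most $\pi/21$. Their distances from $h$ are $0.89$ and $2/\sqrt3$, so they are less than $0.31$ apart. Since $0.31+0.12<0.495$, the original heptagon has a red vertex.
\end{proof}

\section{Proof of Theorem \ref{t:ten}}

Suppose that a $1$-block set $R$ meets every copy of $\ell_{10}$. For each $g\in M$, the set $R$ then contains one of any ten consecutive points $g(k)$, $k\in\mathbb Z$, and never two consecutive ones. Define \emph{inner members} and \emph{outer members}, respectively, by
\begin{align*}
W(k,T)&=\{g: g(k)\in T\}, &&1\le k\le8,\\
X(i,j,T,T')&=\{g: g(i)\in T,\ g(j)\in T'\}, &&(i,j)\in\{(-1,9),(0,9),(0,10)\},
\end{align*}
where $T,T'$ are blocks and empty sets are omitted. Call $k$ the \emph{index} of $W(k,T)$.

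These members cover $M$. Indeed, suppose that $g(1),\dots,g(8)\notin R$. If $g(0)\notin R$, then $g(-1),g(9)\in R$. If $g(9)\notin R$, then $g(0),g(10)\in R$. In the remaining case $g(0),g(9)\in R$.

Since $R$ avoids unit distance, distinct outer members are disjoint, and the indices of distinct intersecting inner members differ by at least $2$. For each member $W$, let $p(W)$ be the first coordinate of one of its points. Lemma~\ref{l:cyl} provides chains $z_0,z_\pi,c^+,c^-$.

Collinearity enters through the next lemma.

\begin{lemma}\label{l:between}
Let $i<j$ be integers, let $T,T'$ be blocks, and let $Y$ be the set of all $g$ with $g(i)\in T$ and $g(j)\in T'$.
\begin{enumerate}
\item[(a)] For $i<k<j$, the set $\{g(k):g\in Y\}$ meets at most one block.
\item[(b)] The angles of two points of $Y$ differ by less than $60^\circ$ if $j-i\ge2$, by less than $30^\circ$ if $j-i\ge4$, and by less than $15^\circ$ if $j-i\ge9$.
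\end{enumerate}
\end{lemma}

\begin{proof}
Let $g,g'\in Y$ have angles $\theta,\theta'$. The affine function $t\mapsto g(t)-g'(t)$ has modulus less than $1$ at $t=i$ and $t=j$. Its modulus is therefore less than $1$ at $t=k$, which gives (a). Its slope satisfies $|e^{\mathrm i\theta}-e^{\mathrm i\theta'}|<2/(j-i)$, which gives (b).
\end{proof}

In particular, angles vary by less than $15^\circ$ on an outer member, by less than $60^\circ$ on the intersection of any two members, and by less than $30^\circ$ on the intersection of any three.

The following is a small case of the known description of independence complexes of paths \cite{kozlov}.

\begin{lemma}\label{l:path}
Let $F$ be a non-empty family of triples in $\{1,\dots,7\}$, none containing two consecutive integers. If every pair lies in an even number of triples of $F$, then $F$ consists of the four triples in $\{1,3,5,7\}$.
\end{lemma}

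\begin{proof}
The possible triples are
\[
135,\ 136,\ 137,\ 146,\ 147,\ 157,\ 246,\ 247,\ 257,\ 357.
\]
The pairs $26,25,36$ exclude $246,257,136$. After this, the pairs $24,47,46$, in that order, exclude $247,147,146$. Any two of the four remaining triples share a pair that lies in neither of the other two, so all four belong to $F$.
\end{proof}

\begin{lemma}\label{l:equal}
The chains $c^+,c^-$ can be modified, without changing their boundaries, so that $c^+=c^-$ and the following holds for each sign. Any three members in a term of $c^\pm$ have a common point whose angle is within $15^\circ$ of the angle of a point of $M^\pm$.
\end{lemma}

\begin{proof}
The chain $c=c^++c^-$ is a cycle. For an outer member $X=X(i,j,T,T')$, let $F_X$ be the family of triples $t$ such that $t\cup\{X\}$ is a term of $c$. These triples consist of inner members. Since $\partial c=0$, every pair lies in an even number of them.

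An inner member that meets $X$ has its index in $\{i+2,\dots,j-2\}$, a set of at most seven consecutive integers. By Lemma~\ref{l:between}(a), it is determined by its index. By Lemma~\ref{l:path}, $F_X$ is therefore empty or consists of the four triples in a quadruple $\tau_X$ of inner members. In the second case each of these triples has a common point in $X$, although $\tau_X$ itself need not have a common point.

For every $X$ with $F_X\ne\emptyset$, add the cycle $\partial(\tau_X\cup\{X\})$ to $c^+$ if $X$ meets $M^+$, and to $c^-$ otherwise. Each member occurs in finitely many of the added cycles, and the boundaries of $c^\pm$ do not change. Any three members of $\tau_X\cup\{X\}$ have a common point in $X$, so the assertion about angles holds.

The new cycle $c=c^++c^-$ involves only inner members. Suppose that it is not zero. Choose a term of $c$ in which the difference between the largest index $j$ and the smallest index $i$ is as large as possible. Let $A$ and $B$ be its members with indices $i$ and $j$.

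By maximality, in every term of $c$ containing $A$ and $B$, the other two members have indices in $\{i+2,\dots,j-2\}$. Each of them meets $A\cap B$, so by Lemma~\ref{l:between}(a) it is determined by its index. These terms therefore correspond to the edges of a graph on $\{i+2,\dots,j-2\}$, which has at least one edge and no edge between consecutive integers. As $j-i\le7$, this graph is contained in the path
\[
i+4,\quad i+2,\quad i+5,\quad i+3.
\]
It thus has a vertex of degree one. The corresponding member forms with $A$ and $B$ a triple that lies in exactly one term of $c$, contrary to $\partial c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ten}]
Take $c^+=c^-$ from Lemma~\ref{l:equal}. Call a triple of members with non-empty intersection \emph{eastern} if all its common points have angles within $45^\circ$ of $0$, and \emph{western} if they have angles within $45^\circ$ of $\pi$. The terms of $z_0$ are eastern and the terms of $z_\pi$ are western.

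Consider a triple contained in a term of $c^+=c^-$. The angles of its common points vary by less than $30^\circ$, so by Lemma~\ref{l:equal} each of them is within $45^\circ$ of both $[0,\pi]$ and $[\pi,2\pi]$. Hence the triple is eastern or western. Two triples in the same term share two members, so their angles differ by less than $60^\circ$, and they are of the same kind.

Write accordingly $c^+=c_E+c_W$, where all triples in terms of $c_E$ are eastern and all triples in terms of $c_W$ are western. The eastern part of the equation $\partial c^+=z_0+z_\pi$ is $\partial c_E=z_0$.

The point $q$ lies in an even number of the four triangles determined by any four of the points $p(W)$. Only finitely many terms of $c_E$ give a triangle containing $q$, because the members of each term intersect pairwise. Therefore $\langle z_0\rangle=\langle\partial c_E\rangle=0$, contrary to Lemma~\ref{l:cyl}.
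\end{proof}

\section{Proof of Theorem \ref{t:six}}

Suppose that $R_1,\dots,R_5$ cover the plane, where empty sets are allowed and $d_1\ge\dots\ge d_5$. Give the blocks of $R_i$ colour $i$, and let $G$ be the intersection graph of all the blocks. If $i<j$, then a block of colour $j$ has diameter less than $d_i$, so it has at most one neighbour of colour $i$. Call a cycle of $G$ \emph{rainbow} if its vertices have distinct colours, none of which is $5$.

\begin{lemma}\label{l:root}
Each block $T$ of colour at most $4$ can be given a \emph{root} $r(T)$, which is a block at distance at most $3$ from $T$ in $G$, so that every rainbow cycle has at most two different roots.
\end{lemma}

\begin{proof}
A block with no neighbour of smaller colour is its own root. Any other block of colour $2$ or $3$ takes the root of its neighbour of least colour. Thus a block of colour $1$ shares its root with all its neighbours of colours $2$ and $3$. In particular, a triangle with colours $1,2,3$ has only one root.

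Let $T$ have colour $4$ and at least one neighbour of smaller colour. For $i\le3$, denote its neighbour of colour $i$, if there is one, by $T_i$. Say that $T_i$ and $T_j$ are \emph{linked} if they are adjacent or have a common neighbour whose colour is the remaining element of $\{1,2,3\}$. Such a common neighbour has root $r(T_i)$ or $r(T_j)$, since one of the three blocks involved has colour $1$.

The two neighbours $T_i,T_j$ of $T$ on a rainbow cycle are linked, and all roots of the cycle lie in $\{r(T),r(T_i),r(T_j)\}$. If the blocks $T_i$ have at most two different roots, it therefore suffices to take one of these as $r(T)$.

Suppose instead that $T_1,T_2,T_3$ exist and have three different roots. If $T_2$ and $T_3$ are linked, they must be adjacent. If $T_1$ and $T_3$ are also linked, they must have a common neighbour of colour $2$. This neighbour can only be $T_2$, which gives $r(T_1)=r(T_2)$, a contradiction. Hence some two of $T_1,T_2,T_3$ are not linked. Every rainbow cycle through $T$ contains the third, and its root can be taken as $r(T)$.
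\end{proof}

\begin{proof}[Proof of Theorem \ref{t:six}]
Choose a point in every block. Let $p(T)$ be the point chosen in $r(T)$ if $T$ has colour at most $4$, and the point chosen in $T$ otherwise. Every point of $T$ is within $4d_1$ of $p(T)$. With the blocks as members, Lemma~\ref{l:parity} gives a $2$-cycle $z$ with $\langle z\rangle=1$.

A term of $z$ with no block of colour $5$ is a rainbow triangle. By Lemma~\ref{l:root}, it contributes nothing to $\langle z\rangle$. Every other term contains exactly one block of colour $5$.

Fix such a block $T$. Since $\partial z=0$, the pairs that form a term of $z$ with $T$ are the edges of a graph with all degrees even. This graph has at most one vertex of each of the colours $1,2,3,4$, so its edges, if there are any, form a single rainbow cycle. That cycle has at most two roots, so an even number of its edges join blocks with different roots. Together with $p(T)$, these edges all give the same triangle in the plane, while the other edges give degenerate triangles. The terms containing $T$ thus contribute an even number in total. Hence $\langle z\rangle=0$, a contradiction.

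A cover by six closed sets, each missing a distance, was given by Woodall \cite{woodall}. One consisting of block sets can be obtained from the triangular lattice with side $1$ by taking the following closed discs.
\begin{itemize}
\item Discs of radius $0.43$ about the lattice points, in three colours given by the cosets of the sublattice with side $\sqrt3$. Each colour is a $(\sqrt3/2)$-block set.
\item Discs of radius $0.24$ about the centres of the lattice triangles, in two colours given by the orientation of the triangle. Each colour is a $(1/2)$-block set.
\item Discs of radius $0.12$ about the midpoints of the lattice edges, in one colour. They form a $(1/4)$-block set.
\end{itemize}
By symmetry, it is enough to cover the triangle with vertices $(0,0)$, $(1/2,\sqrt3/6)$ and $(1/2,0)$. The three discs centred at these vertices all contain $P=(5/12,1/12)$. For any point $Q$ of the triangle, some vertex is at least as close to $Q$ as to $P$, since otherwise the perpendicular bisector of $PQ$ would separate $Q$ from all three vertices. The disc about that vertex contains $Q$.
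\end{proof}

\end{document}
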